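\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\calP}{\mathcal P}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{The Classification of Tight Chiral Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polytope of type $\{p_1,\ldots,p_{n-1}\}$ is \emph{tight} when it has only
$2p_1\cdots p_{n-1}$ flags. We classify the tight chiral polytopes and the tight
orientably regular polytopes of every rank, by matching them with the solutions of an
explicit system of congruences. This solves a problem of Cunningham. As consequences, we
obtain a presentation for the group of every tight chiral polyhedron, a formula for the
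number of these polyhedra of each type, and the complete list of Schl\"afli symbols of
tight chiral $4$-polytopes.
\end{abstract}

\section{Introduction}

An abstract polytope records how the vertices, edges and higher faces of a geometric
figure fit together, and nothing else. Its symmetry is measured by the action of its
automorphism group on the \emph{flags}, the maximal chains of faces. A \emph{regular}
polytope has one orbit of flags. A \emph{chiral} polytope has two, with adjacent flags
always in different orbits, so that it has every combinatorial rotation and no reflection.

A regular or chiral polytope of rank $n$ has a Schl\"afli symbol, or \emph{type},
$\{p_1,\ldots,p_{n-1}\}$, and this forces it to have at least $2p_1\cdots p_{n-1}$ flags
\cite{minimal}. The polytopes that attain the bound are called \emph{tight}. Which
polytopes are they?

Conder and Cunningham found the types of the tight orientably regular polytopes \cite{CC},
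and Cunningham and Pellicer classified the tight regular polyhedra \cite{CP16}. The main
theorem of \cite{C18} lists the types of the tight chiral polyhedra, and leaves open the
description of the polyhedra themselves. In \cite{C17}, Cunningham excluded tight chiral
polytopes from ranks $n\geq 6$, and asked for a full classification in ranks $3$ and $4$
\cite[Problem 1]{C17}. Cunningham and Pellicer \cite{CP21} then excluded rank $5$, and
showed that each tight chiral $4$-polytope covers a member of one of eleven families. Both
\cite{C18} and \cite{CP21} classify the \emph{atomic} examples, those which are minimal
under covering.

Here we give the full classification. We show that a tight chiral or orientably regular
polyhedron is determined by two residues, which describe the action of its rotation group
on the commutator subgroup, and we find exactly which residues occur. Three more
congruences decide when two such polyhedra are the facet and vertex-figure of a tight
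$4$-polytope. The proofs use neither the atomic polytopes nor computer calculations.

The idea of working with the commutator subgroup comes from the theory of regular Cayley
maps \cite{CJT,CT}. A tight chiral or orientably regular polyhedron without multiple edges
is a regular Cayley map for a cyclic group, and Conder and Tucker classified those maps
\cite{CT} using theorems of It\^o \cite{Ito} and of Conder and Isaacs \cite{CI}. In
general, though, a tight polyhedron and its dual both have multiple edges.

Section 2 collects the background. Section 3 constructs a family of tight polyhedra, and
Section 4 shows that there are no others and counts them. Section 5 passes to higher ranks
and proves our main result, Theorem~\ref{thm:main}. In Section 6 we deduce
Theorem~\ref{thm:types}, which extends the main theorem of \cite{C18} to rank $4$, the one
rank in which the types were not known. Section 7 mentions some remaining questions.

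\section{Background}

We refer to \cite{ARP} and \cite{SW} for the general theory. The facts on polytopes
recalled below may also be found in \cite[Section 2]{CP21}. All of our polytopes are finite.

\subsection{Regular and chiral polytopes}

We call a polytope \emph{rotary} if it is chiral or orientably regular. A base flag of a
rotary $n$-polytope $\calP$ of type $\{p_1,\ldots,p_{n-1}\}$ determines generators
$\s_1,\ldots,\s_{n-1}$ of the rotation group $\G^+(\calP)$. Each $\s_i$ has order
$p_i\geq 2$, and
\begin{equation}\label{eq:rels}
(\s_i\s_{i+1}\cdots\s_j)^2=1 \qquad (i<j).
\end{equation}
Conversely, a group with such generators is the rotation group of a unique rotary polytope,
provided that it satisfies the intersection condition
\[ \gen{\s_1,\ldots,\s_i}\cap\gen{\s_j,\ldots,\s_{i+1}}=\gen{\s_j,\ldots,\s_i}
   \qquad (2\leq j\leq i+1\leq n-1). \]
Isomorphisms of rotation groups will always be required to respect the generators.

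An \emph{orientation} of $\calP$ is a choice of one of the two flag orbits of
$\G^+(\calP)$, from which the base flag is taken. Thus rotation groups correspond to
oriented rotary polytopes. Reversing the orientation gives the \emph{enantiomorph}, and
$\calP$ is regular if and only if its two orientations give isomorphic rotation groups. In
rank $3$, the enantiomorph has generators $(\s_1^{-1},\s_2^{-1})$, and the dual has
generators $(\s_2^{-1},\s_1^{-1})$. The $(n-2)$-faces of a rotary $n$-polytope are always
regular, and dually so are its edge-figures \cite[Proposition 9]{SW}. Their rotation groups
are $\gen{\s_1,\ldots,\s_{n-3}}$ and $\gen{\s_3,\ldots,\s_{n-1}}$.

\subsection{Tight polytopes}

A rotary polytope is tight if and only if its rotation group is
$\gen{\s_1}\cdots\gen{\s_{n-1}}$, and the sections of a tight polytope are tight.
Accordingly, a \emph{tight rotation group} of type $\{p_1,\ldots,p_{n-1}\}$ is a group of
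order $p_1\cdots p_{n-1}$, generated by elements $\s_i$ of order $p_i \geq 2$ that satisfy
\eqref{eq:rels}, in which
\[ \gen{\s_i,\ldots,\s_j}=\gen{\s_i}\cdots\gen{\s_j} \qquad (i<j). \]
Each element of such a group has a unique expression $\s_1^{e_1}\cdots\s_{n-1}^{e_{n-1}}$
with $e_i\in\Z_{p_i}$, which implies the intersection condition. So the tight rotation
groups are exactly the groups of the oriented tight rotary polytopes.

\begin{lemma}\label{lem:ito}
Let $\G$ be a tight rotation group of type $\{p,q\}$. Then $\G'$ is abelian. If $p$ and $q$
are even, there is a homomorphism $\G\to\Z_2\times\Z_2$ sending $\s_1$ to $(1,0)$ and $\s_2$
to $(0,1)$, and hence $\G'\subseteq\gen{\s_1^2}\gen{\s_2^2}$.
\end{lemma}

\begin{proof}
A product of two abelian groups is metabelian \cite{Ito}. A finite product of two cyclic
groups is supersolvable \cite{Huppert}, so $\G$ has a normal subgroup of odd order whose
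quotient is a $2$-group. If $p$ and $q$ are even, neither $\s_1$ nor $\s_2$ generates this
quotient, whose order is the $2$-part of $pq$. The quotient is therefore not cyclic, and its
Frattini quotient is $\Z_2\times\Z_2$, with the images of $\s_1,\s_2$ as a basis.
\end{proof}

Throughout the paper we put
\[ P_i=p_i/\gcd(p_i,2), \]
which is the order of $\s_i^2$. When the type is written $\{p,q\}$ or $\{p,q,r\}$, we write
$P,Q,R$ for these numbers.

Odd entries can be removed as follows. Given a tight rotation group, take its direct product
with a group $\gen{\iota_i}$ of order $2$ for each odd $p_i$, and replace $\s_i$ by
$\s_i\iota_i$. Since $\gen{\s_i\iota_i}=\gen{\s_i}\times\gen{\iota_i}$, the result is a tight
rotation group of type $\{2P_1,\ldots,2P_{n-1}\}$, which we call the \emph{even cover}. The
original group is its quotient by the central involutions $\iota_i=(\s_i\iota_i)^{p_i}$.

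\begin{lemma}\label{lem:cover}
Let $\Delta$ be a tight rotation group of type $\{2P_1,\ldots,2P_{n-1}\}$ in which
$\s_i^{p_i}$ is central for each odd $p_i$, and let $Z$ be generated by these elements. Then
$\Delta/Z$ is a tight rotation group of type $\{p_1,\ldots,p_{n-1}\}$. If $n=3$, its even
cover is $\Delta$.
\end{lemma}

\begin{proof}
The generators of $Z$ are independent involutions, so $|\Delta/Z|=p_1\cdots p_{n-1}$. The
relations and factorizations pass to $\Delta/Z$. The order of $\s_i$ there divides $p_i$, and
equals $p_i$ by counting. If $n=3$, Lemma~\ref{lem:ito} gives a homomorphism
$\Delta\to\prod\gen{\iota_i}$ sending $\s_i$ to $\iota_i$ for odd $p_i$ and to $1$ for even
$p_i$. It is bijective on $Z$, so $\Delta\cong\Delta/Z\times\prod\gen{\iota_i}$.
\end{proof}

\subsection{Geometric sums}

For an element $y$ of a ring and an integer $k\geq0$, put
\[ [k]_y=1+y^2+y^4+\cdots+y^{2(k-1)}. \]
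We write $\nu_m(k)$ for the exponent of the prime $m$ in $k$.

\begin{lemma}\label{lem:sums}
Suppose that $w^2\equiv1$ modulo every prime divisor of $N$. Then $[k]_w-[l]_w$ and $k-l$
generate the same ideal of $\Z_N$. In particular, $k\mapsto[k]_w$ is a well-defined
permutation of $\Z_N$.
\end{lemma}

\begin{proof}
For $k>l$ we have $[k]_w-[l]_w=w^{2l}[k-l]_w$. If a prime $m$ divides $N$, then
$w^2\equiv1\pmod m$, and $w^2\equiv1\pmod4$ if $m=2$. The lifting-the-exponent formula then
gives $\nu_m([k-l]_w)=\nu_m(k-l)$.
\end{proof}

\begin{lemma}\label{lem:ring}
Let $\Lambda=\Z[y]$ be a finite ring generated by a unit $y$. If every element of $\Lambda$
has the form $[k]_y$, then $\Lambda=\Z_N$ for some $N$, and $y^2\equiv1$ modulo every prime
divisor of $N$.
\end{lemma}

\begin{proof}
The hypothesis passes to quotient rings. In a field with $y^2\neq1$, the element
$[k]_y=(y^{2k}-1)/(y^2-1)$ never equals $-1/(y^2-1)$. So $y^2=1$ in every field that is a
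quotient of $\Lambda$. It follows that, for each prime $m$, we have
$\Lambda/m\Lambda=\Z_m[Y]/(g)$, where $g$ is a product of factors $Y\pm1$.

If $\deg g\geq2$, then a quadratic factor of $g$ gives a quotient ring of order $m^2$. In this
ring $\varepsilon=y^2-1$ satisfies $\varepsilon^2=0$, and $\varepsilon=0$ if $m=2$. Then
$[k]_y=k+\binom k2\varepsilon$ depends only on $k$ modulo $m$, a contradiction. Hence
$\Lambda=\Z\cdot1+m\Lambda$ for every prime $m$, and so $\Lambda=\Z\cdot1$.
\end{proof}

\section{A family of tight polyhedra}

In this section and the next, we write
\[ a=\s_1,\qquad b=\s_2,\qquad s=ab,\qquad x=a^2b^2. \]
Since $s^2=1$, we have $x=sb^{-1}sb$ and $sxs=x^{-1}$. Suppose that $x$ lies in an abelian
normal subgroup, and let $y$ be the automorphism $g\mapsto b^{-1}gb$ of that subgroup. Taking
powers of $a^2=xb^{-2}$ and of $sb^{-1}s=xb^{-1}$ gives
\begin{equation}\label{eq:powers}
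a^{2k}b^{2k}=x^{[k]_y},\qquad sb^{-j}s=x^{1+y+\cdots+y^{j-1}}\,b^{-j}\qquad(j,k\geq0).
\end{equation}

Let $\G$ be a tight rotation group of type $\{p,q\}$, and let $M=\G'$. We say that $\G$ has
\emph{parameters} $(u,v)\in\Z_P\times\Z_Q$ if
\begin{itemize}
\item $M/(M\cap\gen b)$ is cyclic of order $P$, and $g\mapsto b^{-1}gb$ acts on it as the
$u$th power map;
\item $M/(M\cap\gen a)$ is cyclic of order $Q$, and $g\mapsto aga^{-1}$ acts on it as the
$v$th power map.
\end{itemize}
In that case the enantiomorph has parameters $(u^{-1},v^{-1})$ and the dual has parameters
$(v,u)$. Passing to the even cover changes none of these groups or actions.

We call $(u,v)\in\Z_P\times\Z_Q$ \emph{admissible} for $\{p,q\}$ if the following hold, where
\[ d=\gcd(P,Q,u+v). \]
\begin{enumerate}
\item[(A1)] $u^2\equiv1$ modulo each prime divisor of $P$, and $v^2\equiv1$ modulo each prime
divisor of $Q$.
\item[(A2)] $d(u+1)\equiv0\pmod P$ and $d(v+1)\equiv0\pmod Q$.
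\item[(A3)] If $q$ is odd, then $\gcd(u+1,P)=1$. If $p$ is odd, then $\gcd(v+1,Q)=1$.
\end{enumerate}
We will use the fact that the subring of $\Z_P\times\Z_Q$ generated by $y=(u,-v)$ is
\begin{equation}\label{eq:ring}
\Z[y]=\{(\xi,\eta):\xi\equiv\eta \!\!\pmod d\}.
\end{equation}
Indeed, the right side is a ring containing $y$, and the left side contains $(1,1)$, $(0,P)$
and $(0,u+v)$, and therefore $(0,d)$.

\begin{proposition}\label{prop:construct}
If $(u,v)$ satisfies \textup{(A1)} and \textup{(A2)}, then there is a tight rotation group
$\G$ of type $\{2P,2Q\}$ with parameters $(u,v)$. Moreover, when $Q$ is odd, $b^Q$ is central
in $\G$ if and only if $\gcd(u+1,P)=1$. When $P$ is odd, $a^P$ is central if and only if
$\gcd(v+1,Q)=1$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the ring \eqref{eq:ring}, of order $PQ/d$. By Lemma~\ref{lem:sums}, $[d]_u$
generates $d\Z_P$ and $[d]_v$ generates $d\Z_Q$. Put $z=(0,[d]_v)\in\Lambda$. Then (A2) gives
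\[ yz=z,\qquad (1+y)[d]_y=2z,\qquad y^{2d}-1=(y^2-1)[d]_y=0. \]
Let $M=\{x^f:f\in\Lambda\}$ be a multiplicative copy of the additive group of $\Lambda$. Form
$M\rtimes\gen b$, where $b$ has infinite order and $b^{-1}x^fb=x^{yf}$. The assignment
$x^f\mapsto x^{-f}$, $b^{-1}\mapsto xb^{-1}$ defines an automorphism of this group whose square
is trivial. Let $E=(M\rtimes\gen b)\rtimes\gen s$, where $s$ is an involution acting by this
automorphism, and put $a=sb^{-1}$. Then $a^2b^2=x$, the group $E$ is generated by $b$ and $s$,
and \eqref{eq:powers} holds.

The element $\zeta=x^zb^{-2d}$ commutes with $b$. It also commutes with $s$, since
\[ s\zeta s=x^{-z}x^{(1+y)[d]_y}b^{-2d}=\zeta. \]
Let $\G=E/\gen\zeta$. Then $M$ embeds in $\G$ as its commutator subgroup, and
$\G/M\cong\Z_{2d}\times\Z_2$, with the two factors generated by $b$ and $s$. So $|\G|=4PQ$.
Both $a$ and $b$ have order $2d$ modulo $M$, and
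\[ b^{2d}=x^{(0,[d]_v)},\qquad a^{2d}=x^{[d]_y}b^{-2d}=x^{([d]_u,0)}. \]
Thus $a$ and $b$ have orders $2P$ and $2Q$, and the subgroups $M\cap\gen b$ and $M\cap\gen a$
are the kernels of the projections of $\Lambda$ onto $\Z_P$ and $\Z_Q$. If $a^i\in\gen b$, then
reducing modulo $M$ shows that $i=2k$ is even. Then $x^{[k]_y}\in\gen b$, so $[k]_u=0$ and $P$
divides $k$. Hence $\gen a\cap\gen b=1$, and $\G$ is a tight rotation group. The map
$g\mapsto aga^{-1}$ acts on $M$ as $-y$, so the parameters are $(u,v)$.

Now let $Q$ be odd. By \eqref{eq:powers}, $b^Q$ is central if and only if
$f=1+y+\cdots+y^{Q-1}$ is zero. If a prime $m$ divides $\gcd(u+1,P)$, then the first coordinate
of $f$ is $1$ modulo $m$, and $f\neq0$. Suppose instead that $\gcd(u+1,P)=1$. Then $d=P$ by
(A2), so $P$ divides $Q$. Modulo a prime divisor of $P$, we have $-v\equiv u\equiv1$. Modulo
any other prime divisor of $Q$, (A2) gives $-v\equiv1$. All these primes are odd, so $1+y^Q$ is
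a unit of $\Z_P\times\Z_Q$. Since $(1+y^Q)f=(1+y)[Q]_y=0$, we get $f=0$. The same argument with
the dual generators, for which $x$ and $y$ become $x^{-1}$ and $-y$, deals with $a^P$.
\end{proof}

\begin{theorem}\label{thm:exist}
Let $(u,v)$ be admissible for $\{p,q\}$. Represent $u$ by an integer, and choose $k,l\geq0$
with $[k]_v\equiv-(u+v)$ and $[l]_v\equiv P\pmod Q$. Then, with $x=a^2b^2$,
\begin{align*}
\G_{p,q}(u,v)=\langle a,b\mid{}& a^p=b^q=(ab)^2=1,\quad a^{-1}b^{2d}a=b^{-2d},\\
 & b^{-1}xb=x^ub^{2k},\quad x^P=b^{2l}\rangle
\end{align*}
is a tight rotation group of type $\{p,q\}$ with parameters $(u,v)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sums}, $k$ and $l$ exist and are multiples of $d$. First let $p$ and $q$ be
even, and let $\G$ be the group just constructed. Since $v^{2d}=1$, we have $[dh]_v=h[d]_v$, so
$b^{2dh}=x^{(0,[dh]_v)}$ for all $h\geq0$. Therefore $b^{2k}=x^{y-u}$ and $b^{2l}=x^P$. Also $s$
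inverts $b^{2d}\in M$, and hence so does $a$. So $\G$ satisfies the relations.

In the presented group, $\gen{b^{2d}}$ is normal of order at most $Q/d$. Modulo this subgroup,
$\gen x$ is normal of order at most $P$. Modulo both, $b$ and $s$ commute, and the quotient has
order at most $4d$. So the presented group has order at most $4PQ$, and equals $\G$.

If $p$ or $q$ is odd, apply Lemma~\ref{lem:cover} to $\G_{2P,2Q}(u,v)$. Its hypothesis holds by
(A3) and Proposition~\ref{prop:construct}.
\end{proof}

\section{Structure of tight polyhedra}

\subsection{The classification in rank 3}

We now show that every tight rotation group in rank $3$ has parameters, and is determined by
them. That the two quotients of $\G'$ are cyclic is a case of the theorem of Conder and Isaacs
\cite{CI}, but we need more precise information and so we argue directly.

\begin{proposition}\label{prop:params}
Every tight rotation group $\G$ of type $\{2P,2Q\}$ has parameters $(u,v)$, and they satisfy
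\textup{(A1)} and \textup{(A2)}. The ring of endomorphisms of $\G'$ generated by $y$ may be
identified with \eqref{eq:ring}, and for $(\xi,\eta)$ in this ring,
\begin{equation}\label{eq:dictionary}
x^{(\xi,\eta)}=a^{2k}b^{2l},\qquad\text{where }[k]_u=\xi\text{ and }[l]_v=\eta.
\end{equation}
\end{proposition}

\begin{proof}
Let $M=\G'$, which is abelian by Lemma~\ref{lem:ito}, and let
$\Lambda=\Z[y]\subseteq\operatorname{End}(M)$. Since $\G=\gen{b,s}$, the group $M$ is the normal
closure of $x$. The actions of $b$ and $s$ on $M$ commute, and $s$ inverts $x$. So
$f\mapsto x^f$ is a bijection from $\Lambda$ to $M$, and $s$ inverts all of $M$. It follows that
$M\cap\gen b$ and $M\cap\gen a$ are normal in $\G$. They correspond to ideals $I$ and $J$ of
$\Lambda$ with $I\cap J=0$.

Let $f\in\Lambda$. By Lemma~\ref{lem:ito} and \eqref{eq:powers}, there are $k,l\geq0$ with
\[ x^f=a^{2k}b^{2l}=x^{[k]_y}b^{2(l-k)}=a^{2(k-l)}x^{[l]_y}. \]
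Hence $f\equiv[k]_y\pmod I$ and $f\equiv[l]_y\pmod J$. Furthermore, $[k]_y\equiv[k']_y\pmod I$
if and only if $a^{2k}\gen b=a^{2k'}\gen b$, that is, $k\equiv k'\pmod P$. By
Lemma~\ref{lem:ring}, $\Lambda/I=\Z_P$, and in the same way $\Lambda/J=\Z_Q$. Let $u$ and $-v$
be the images of $y$ in these rings. Then $\G$ has parameters $(u,v)$, and (A1) holds by
Lemma~\ref{lem:ring}. Since $I\cap J=0$, the ring $\Lambda$ is identified with \eqref{eq:ring},
and \eqref{eq:dictionary} follows.

Finally, $x^{(d,0)}$ lies in $\gen a$ and is inverted by $s$, so it is inverted by $b$. The
element $x^{(0,d)}$ lies in $\gen b$, so it commutes with $b$. These two statements are (A2).
\end{proof}

In a tight rotation group of type $\{2P,2Q\}$, define $\varphi:\Z_{2Q}\to\Z_{2P}$ and
$S:\Z_{2Q}\to\Z_{2Q}$ by
\[ b^js=a^{\varphi(j)}b^{S(j)}. \]
Multiplying again by $s$ shows that $S$ is an involution and that
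\begin{equation}\label{eq:anti}
\varphi(S(j))=-\varphi(j).
\end{equation}
For $v$ as in (A1), define a permutation $g_v$ of $\Z_Q$ by
\[ [g_v(k)]_v=v[k]_v, \]
and let $S_v$ be the involution of $\Z_{2Q}$ that exchanges $2k+1$ with $2g_v(k)$ for each $k$.

\begin{proposition}\label{prop:S}
Let $\G$ be a tight rotation group of type $\{2P,2Q\}$ with parameters $(u,v)$.
\begin{enumerate}
\item[(a)] $S=S_v$, and $\varphi$ is determined by $(u,v)$.
\item[(b)] $\varphi(j+2h)=\varphi(j)$ if and only if $(u+1)h\equiv0\pmod P$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:powers} and \eqref{eq:dictionary},
\[ b^{2k}s=a^{-2k}x^{[k]_y}s=a^{-2k}\,ab\,x^{-[k]_y}=a^{1-2k}x^{-y^{-1}[k]_y}\,b
   =a^{1-2k+2i}b^{2l+1}, \]
where $[i]_u=-u^{-1}[k]_u$ and $[l]_v=v^{-1}[k]_v$. This proves (a) for even arguments. The odd
arguments are the images of the even ones under the involution $S$, so (a) follows from
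\eqref{eq:anti}.

For (b), we may take $h\geq0$. The equality $\varphi(j+2h)=\varphi(j)$ says that
$b^{j+2h}s\gen b=b^js\gen b$, or equivalently that $sb^{-2h}s\in\gen b$. Now
$sb^{-2h}s=x^{(1+y)[h]_y}b^{-2h}$, so the condition is $(1+u)[h]_u\equiv0\pmod P$.
Lemma~\ref{lem:sums} completes the proof.
\end{proof}

\begin{theorem}\label{thm:rank3}
The tight rotation groups of type $\{p,q\}$ are the groups $\G_{p,q}(u,v)$ with $(u,v)$
admissible, and distinct pairs give non-isomorphic rotation groups. The corresponding
polyhedron is regular if $u^2=1$ in $\Z_P$ and $v^2=1$ in $\Z_Q$, and is chiral otherwise.
\end{theorem}

\begin{proof}
Let $p$ and $q$ be even. The functions $\varphi$ and $S$ determine right multiplication by $s$
on the elements $a^ib^j$. Since $b$ and $s$ generate the group, Proposition~\ref{prop:S}(a) shows
that it is determined by its parameters. The first claim now follows from
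Proposition~\ref{prop:params} and Theorem~\ref{thm:exist}.

In general, the even cover of a tight rotation group $\G$ is some $\G_{2P,2Q}(u,v)$.
Proposition~\ref{prop:construct} then gives (A3), and the quotient $\G$ is $\G_{p,q}(u,v)$. The
last claim holds because the enantiomorph has parameters $(u^{-1},v^{-1})$.
\end{proof}

\subsection{The number of tight chiral polyhedra}

By the Chinese Remainder Theorem, (A1)--(A3) can be solved one prime at a time. For a prime $m$,
put $\alpha=\nu_m(P)$ and $\beta=\nu_m(Q)$. A \emph{local pair} at $m$ is a solution of (A1) and
(A2) with $m^\alpha$ and $m^\beta$ in place of $P$ and $Q$. We call it \emph{regular} if $u^2=1$
and $v^2=1$.

\begin{lemma}\label{lem:odd}
The local pairs at an odd prime $m$ are of three mutually exclusive kinds:
\begin{enumerate}
\item[\textup{(O)}] $u=-1$ and $v=-1$;
\item[\textup{(I)}] $1\leq\alpha\leq\beta$, $\;v\equiv-1\pmod{m^{\max(1,\beta-\alpha)}}$, and
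$u\equiv-v\pmod{m^\alpha}$;
\item[\textup{(II)}] $1\leq\beta\leq\alpha$, $\;u\equiv-1\pmod{m^{\max(1,\alpha-\beta)}}$, and
$v\equiv-u\pmod{m^\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All of these satisfy (A1) and (A2). Conversely, if $d=1$ then (A2) gives (O). If $d>1$, then
$\alpha,\beta\geq1$ and $(u,v)\equiv\pm(1,-1)\pmod m$. When $u\equiv1$, the first half of (A2)
gives $d=m^\alpha$, and the second half then gives (I). When $v\equiv1$ we get (II).
\end{proof}

\begin{lemma}\label{lem:two}
Let $(u,v)$ be a local pair at $2$.
\begin{enumerate}
\item[(a)] If $\alpha=0$ or $\beta=0$, then $(u,v)=(-1,-1)$.
\item[(b)] If the pair is not regular, then $4$ divides $d$. Thus $\alpha,\beta\geq2$ and
$u\equiv-v\pmod4$.
\item[(c)] If $\alpha\geq2$ and $u\equiv1\pmod4$, then $\beta\geq\alpha-1$ and
$u\equiv-v\pmod{2^{\alpha-1}}$. The same holds with $(u,\alpha)$ and $(v,\beta)$ exchanged.
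\end{enumerate}
\end{lemma}

\begin{proof}
We may represent $u$ and $v$ by odd integers. In (a) we have $d=1$. If $d\leq2$, then
$2(u+1)=0$, so $u^2-1=(u-1)(u+1)=0$, and likewise $v^2=1$. This gives (b). In (c), the first half
of (A2) says precisely that $2^{\alpha-1}$ divides $d$.
\end{proof}

Table~\ref{tab:count} defines numbers $N_m$ and $N_m^{\rm reg}$ when $\alpha\leq\beta$. We extend
the definition symmetrically to $\alpha>\beta$. Let $\rad(q)$ be the product of the distinct
primes dividing $q$.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|c|c}
$m$ & exponents & $N_m$ & $N_m^{\rm reg}$\\ \hline
any & $\alpha=0$ & $1$ & $1$\\ \hline
odd & $1\leq\alpha=\beta$ & $1+2m^{\alpha-1}$ & $3$\\
    & $1\leq\alpha<\beta$ & $1+m^{\alpha}$ & $2$\\ \hline
$2$ & $\alpha=\beta=1$ & $1$ & $1$\\
    & $\alpha=1$, $\beta\geq2$ & $2$ & $2$\\
    & $\alpha=\beta=2$ & $4$ & $4$\\
    & $\alpha=2$, $\beta=3$ & $6$ & $6$\\
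    & $\alpha=2$, $\beta\geq4$ & $6$ & $4$\\
    & $3\leq\alpha=\beta$ & $4+2^{\alpha}$ & $12$\\
    & $3\leq\alpha=\beta-1$ & $4+3\cdot2^{\alpha-1}$ & $10$\\
    & $3\leq\alpha\leq\beta-2$ & $4+3\cdot2^{\alpha-1}$ & $8$
\end{tabular}
\caption{The numbers of local pairs and of regular local pairs}
\label{tab:count}
\end{table}

\begin{theorem}\label{thm:count}
Count polyhedra up to isomorphism, so that two enantiomorphic forms count once.
\begin{enumerate}
\item[(a)] If $p$ and $q$ are even, the number of tight chiral polyhedra of type $\{p,q\}$ is
\[ \frac12\Big(\prod_m N_m-\prod_m N_m^{\rm reg}\Big). \]
\item[(b)] If $q$ is odd, there is no tight rotary polyhedron of type $\{p,q\}$ unless $p$ is an
even divisor of $2q$. In that case the number of chiral ones is
\[ \frac12\left(\gcd\Big(\frac p2,\frac q{\rad(q)}\Big)-1\right). \]
\end{enumerate}
The case of odd $p$ is dual to \textup{(b)}.
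\end{theorem}

\begin{proof}
Each chiral polyhedron accounts for two admissible pairs. So for (a) it is enough to show that
there are $N_m$ local pairs at $m$, of which $N_m^{\rm reg}$ are regular. If $m$ is odd and
$1\leq\alpha\leq\beta$, there are $m^{\min(\alpha,\beta-1)}$ pairs of kind (I), and exactly one is
regular. Kind (II) is symmetric, and the entries for odd $m$ follow.

Let $m=2$. By Lemma~\ref{lem:two}(a) we may assume that $\alpha,\beta\geq1$. The pairs with $d=2$
are the odd solutions of $2(u+1)=0$ and $2(v+1)=0$, subject to $u\equiv v\pmod4$ when
$\alpha,\beta\geq2$. They are all regular. Their number is $1$ if $\alpha=\beta=1$, is $4$ if
$\alpha,\beta\geq3$, and is $2$ otherwise. The remaining pairs have $\alpha,\beta\geq2$ and
$(u,v)\equiv\pm(1,-1)\pmod4$. By Lemma~\ref{lem:two}(c), those with $u\equiv1\pmod 4$ form three
classes. In each class, $v$ is subject only to $v\equiv-1\pmod4$ and $d(v+1)=0$.
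\begin{itemize}
\item $\alpha\leq\beta$ and $u=-v$, so $d=2^\alpha$. There are $2^{\min(\alpha,\beta-2)}$ pairs.
One is regular if $\beta=2$, and two are otherwise.
\item $3\leq\alpha\leq\beta$ and $u=-v+2^{\alpha-1}$, so $d=2^{\alpha-1}$. There are
$2^{\min(\alpha-1,\beta-2)}$ pairs, and two are regular.
\item $\alpha=\beta+1$ and $u\equiv-v\pmod{2^\beta}$, so $d=2^\beta$. There are $2^{\beta-1}$
pairs, and two are regular.
\end{itemize}
Adding these, the three symmetric classes, and the pairs with $d=2$ gives the table.

If $q$ is odd, (A3) forces $P$ to be odd, and the local pair at each prime divisor of $P$ to be of
kind (I). So $P$ divides $q$. If $p$ were odd too, the pair at a prime divisor of $p$ would also
have to be of kind (II). Hence $p=2P$. The number of admissible pairs is then
$\prod_{m\mid P}m^{\min(\alpha,\beta-1)}=\gcd(P,q/\rad(q))$, and exactly one is regular.
\end{proof}

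Note that $N_m>N_m^{\rm reg}$ exactly when $m$ is odd with $\min(\alpha,\beta)\geq1$ and
$\max(\alpha,\beta)\geq2$, or $m=2$ with $\min(\alpha,\beta)\geq2$ and $\max(\alpha,\beta)\geq4$.
Asking when the counts in Theorem~\ref{thm:count} are positive thus recovers the main theorem of
\cite{C18}.

\section{Tight polytopes of higher rank}

\subsection{Amalgamating a facet and a vertex-figure}

Let $n\geq4$, and let $F=\gen{\s_1,\ldots,\s_{n-2}}$ and $V=\gen{\s_2,\ldots,\s_{n-1}}$ be tight
rotation groups with a common subgroup $K=\gen{\s_2,\ldots,\s_{n-2}}$. A \emph{tight amalgam} of
$F$ and $V$ is a tight rotation group $\gen{\s_1,\ldots,\s_{n-1}}$ in which the indicated
generators span copies of $F$ and $V$. Put
\[ a=\s_1,\qquad c=\s_{n-1},\qquad s=\s_1\cdots\s_{n-2}\in F,\qquad t=\s_2\cdots\s_{n-1}\in V. \]
For $k\in K$, we can write uniquely
\[ ks=a^{\varphi(k)}S(k)\ \text{ in }F,\qquad tk=T(k)c^{\psi(k)}\ \text{ in }V, \]
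with $S(k),T(k)\in K$, $\varphi(k)\in\Z_{p_1}$ and $\psi(k)\in\Z_{p_{n-1}}$.

The uniqueness in the next lemma is known in rank $4$ \cite[Section 2.4]{CP21}. For existence we
use the classical device, going back to van der Waerden, of letting a group act on its intended
normal forms.

\begin{lemma}\label{lem:glue}
The groups $F$ and $V$ have at most one tight amalgam. They have one if and only if, for all
$k\in K$,
\begin{equation}\label{eq:glue}
S(T(k))=T(S(k)),\qquad \varphi(T(k))=-\varphi(k),\qquad \psi(S(k))=-\psi(k).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega$ be the set of formal products $fg$ with $f\in F$ and $g\in V$, where $(fk)g$ is
identified with $f(kg)$ for $k\in K$. There are commuting actions of $F$ on the left and $V$ on the
right. Each element of $\Omega$ has a unique expression in each of the forms $a^ig$, $fc^l$ and
$a^ikc^l$. Define two involutions of $\Omega$ by
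\[ \lambda(a^ig)=a^{-i}(tg),\qquad \mu(fc^l)=(fs)c^{-l}. \]
Then
\begin{align*}
\lambda\mu(a^ikc^l)&=a^{-i-\varphi(k)}\,T(S(k))\,c^{\psi(S(k))-l},\\
\mu\lambda(a^ikc^l)&=a^{-i+\varphi(T(k))}\,S(T(k))\,c^{-\psi(k)-l}.
\end{align*}
So \eqref{eq:glue} says that $\lambda$ and $\mu$ commute.

Suppose that $\G$ is a tight amalgam, and identify it with $\Omega$. Since $s$, $t$ and $at=sc$ are
involutions, $t$ inverts $a$ and $s$ inverts $c$. Therefore $\lambda$ is left multiplication by $t$
and $\mu$ is right multiplication by $s$, and these commute. Moreover $\G$ is the permutation group
$\gen{F,\lambda}$, which proves uniqueness.

Conversely, suppose that $\lambda$ and $\mu$ commute. By definition $\lambda$ commutes with $V$ and
$\mu$ commutes with $F$, so $\G=\gen{F,\lambda}$ centralizes $\gen{V,\mu}$. The subgroup
$\gen{K,\lambda}$ of $\G$ preserves the subset $V$ of $\Omega$, and acts on it as $V=\gen{K,t}$ does
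by left multiplication. Hence $\G$ is transitive on $\Omega$, and by symmetry so is $\gen{V,\mu}$. A
transitive group with a transitive centralizer acts regularly. In particular, $\gen{K,\lambda}$ acts
faithfully on $V$, so it is a copy of $V$ in which $\lambda$ plays the part of $t$. Since $\lambda$
inverts $a$, we get $(at)^2=1$, which is the only relation in \eqref{eq:rels} that does not come from
$F$ or $V$. Finally, the element $a^ikc^l$ of $\G$ sends $1\in\Omega$ to $a^ikc^l$. So each element of
$\G$ has a unique expression of this form, and $\G$ is a tight amalgam.
\end{proof}

\subsection{Rank 4}

Let $(u,v)$ be admissible for $\{p,q\}$, and let $(v',u')$ be admissible for $\{q,r\}$. Thus
$v,v'\in\Z_Q$. We say that $(u,v)$ is \emph{compatible} with $(v',u')$ if
\begin{enumerate}
\item[(C1)] $v^2\equiv v'^2\pmod Q$,
\item[(C2)] $(u+1)(v-v')\equiv0\pmod P$,
\item[(C3)] $(u'+1)(v-v')\equiv0\pmod R$.
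\end{enumerate}
The last two conditions make sense because (A2) gives $Q(u+1)\equiv0\pmod P$ and
$Q(u'+1)\equiv0\pmod R$.

\begin{lemma}\label{lem:commute}
Suppose that $v^2\equiv w^2\equiv1$ modulo every prime divisor of $Q$. Then the involutions $S_v$ and
$S_w$ of $\Z_{2Q}$ commute if and only if $v^2\equiv w^2\pmod Q$.
\end{lemma}

\begin{proof}
The involutions commute if and only if $g_w^{-1}g_v=g_v^{-1}g_w$ and $g_wg_v^{-1}=g_vg_w^{-1}$. Each
of these equations says that $\theta=g_w^{-1}g_v$ satisfies $\theta^2=1$. We use $\xi=[k]_w$ as a
coordinate on $\Z_Q$, so that $g_w$ is multiplication by $w$. If $v^2=w^2$, then $[k]_v=[k]_w$. So
$\theta$ is multiplication by $v/w$, and $\theta^2=1$.

Now suppose that $\theta^2=1$ but $v^2\neq w^2$. Choose a prime power $m^e$ dividing $Q$ modulo which
$v^2\not\equiv w^2$, with $e$ as small as possible. By Lemma~\ref{lem:sums}, all of our maps reduce
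modulo $m^e$, so we may assume that $Q=m^e$. Then $\delta=v^2-w^2$ is a nonzero multiple of $m^{e-1}$.
Here $e\geq2$, and $e\geq4$ if $m=2$. In particular, $m\delta=\delta^2=\delta(w^2-1)=0$, and hence
\[ [k]_v=\sum_{i<k}(w^2+\delta)^i=[k]_w+\delta\binom k2. \]
The last term depends only on $k$ modulo $m$ if $m$ is odd, and on $k$ modulo $4$ if $m=2$. To that
modulus we have $\xi\equiv k$ and $\delta\equiv0$. Therefore $[k]_v=h(\xi)$, where
\[ h(\xi)=\xi+\delta\binom\xi2,\qquad h^{-1}(\xi)=\xi-\delta\binom\xi2. \]
In the coordinate $\xi$, the map $g_v$ is thus
\[ h^{-1}(v\,h(\xi))=v\xi+\delta v\binom\xi2-\delta\binom{v\xi}2=v\xi-\delta\binom v2\xi^2. \]
So $\theta(\xi)=\omega\xi+\varepsilon\xi^2$, where $\omega=v/w$ and $\varepsilon$ is a multiple of
$\delta$. Since $\omega^2=1+\delta$, we find that
\[ 0=\theta^2(\xi)-\xi=\delta\xi+\varepsilon(\omega+\omega^2)\xi^2 \qquad\text{for all }\xi. \]
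If $m=2$, the last term vanishes, and $\xi=1$ gives $\delta=0$. If $m$ is odd, comparing $\xi=1$ with
$\xi=-1$ gives $2\delta=0$. Both conclusions contradict $\delta\neq0$.
\end{proof}

\begin{proposition}\label{prop:rank4}
The groups $F=\G_{2P,2Q}(u,v)$ and $V=\G_{2Q,2R}(v',u')$ have a tight amalgam if and only if $(u,v)$ is
compatible with $(v',u')$.
\end{proposition}

\begin{proof}
Put $b=\s_2$, and identify $K=\gen b$ with $\Z_{2Q}$. Then $S$ and $\varphi$ are the functions of
Proposition~\ref{prop:S}, so $S=S_v$. Inverting the equation $tb^j=b^{T(j)}c^{\psi(j)}$ gives
\[ (b^{-1})^j(c^{-1}b^{-1})=(c^{-1})^{\psi(j)}(b^{-1})^{T(j)}. \]
So $T$ and $\psi$ are the corresponding functions for the dual of $V$, whose parameters are $(u',v')$.
In particular $T=S_{v'}$, and by Lemma~\ref{lem:commute} the first condition in \eqref{eq:glue} is
equivalent to (C1).

Assume (C1), so that $[k]_v=[k]_{v'}$. By \eqref{eq:anti}, the second condition in \eqref{eq:glue} is
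$\varphi(S(j))=\varphi(T(j))$. By Proposition~\ref{prop:S}(b), this means that
$(u+1)h_j\equiv0\pmod P$, where $h_j=(S(j)-T(j))/2\in\Z_Q$. Lemma~\ref{lem:sums} shows that
$h_{2k+1}=g_v(k)-g_{v'}(k)$ generates the same ideal of $\Z_Q$ as $(v-v')[k]_v$. Similarly, $h_{2k}$
generates the same ideal as $(v^{-1}-v'^{-1})[k]_v$. Together, the $h_j$ therefore generate
$(v-v')\Z_Q$, and the second condition is equivalent to (C2). Dually, the third is equivalent to (C3).
\end{proof}

\subsection{All ranks}

Above rank $4$, amalgamating regular polytopes imposes no new conditions.

\begin{lemma}\label{lem:high}
If $n\geq5$, and $F$ and $V$ are the rotation groups of tight orientably regular $(n-1)$-polytopes with
common subgroup $K$, then they have a tight amalgam.
\end{lemma}

\begin{proof}
The full automorphism groups are generated by involutions $\rho_0,\ldots,\rho_{n-2}$ and
$\rho_1,\ldots,\rho_{n-1}$, where $\s_i=\rho_{i-1}\rho_i$, and where $\rho_i$ commutes with $\rho_j$ when
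$|i-j|\geq2$. They share the subgroup $\gen{\rho_1,\ldots,\rho_{n-2}}$. We have $s=\rho_0\rho_{n-2}$ and
$t=\rho_1\rho_{n-1}$. Let $D=\gen{\rho_1,\rho_2}$ and $L=\gen{\rho_2,\ldots,\rho_{n-2}}$. Then $\rho_0$
centralizes $L$, and $\rho_{n-1}$ centralizes $D$ because $n\geq5$. Tightness gives
\[ K\subseteq DL,\qquad \gen{\rho_0,D}=\gen aD,\qquad \gen{L,\rho_{n-1}}=L\gen c. \]
Given $k\in K$, write $k=gh$, $\,g\rho_0=a^ig'$ and $\rho_{n-1}h=h'c^l$, with $g,g'\in D$ and
$h,h'\in L$. Then $ks=a^i\,g'h\rho_{n-2}$ and $tk=\rho_1gh'\,c^l$. So $\varphi(k)=i$, $\psi(k)=l$,
$S(k)=g'h\rho_{n-2}$ and $T(k)=\rho_1gh'$. Since $\rho_1$ inverts $a$ and $\rho_{n-2}$ inverts $c$,
\[ T(k)s=a^{-i}\,\rho_1g'h'\rho_{n-2},\qquad tS(k)=\rho_1g'h'\rho_{n-2}\,c^{-l}. \]
These two equations give \eqref{eq:glue}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\geq3$ and $p_1,\ldots,p_{n-1}\geq2$. Taking the parameters $(u_i,v_i)$ of each subgroup
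$\gen{\s_i,\s_{i+1}}$ gives a bijection from the isomorphism classes of oriented tight rotary polytopes
of type $\{p_1,\ldots,p_{n-1}\}$ to the sequences $(u_1,v_1),\ldots,(u_{n-2},v_{n-2})$ such that
\begin{enumerate}
\item[(a)] each $(u_i,v_i)$ is admissible for $\{p_i,p_{i+1}\}$;
\item[(b)] $(u_i,v_i)$ is compatible with $(u_{i+1},v_{i+1})$ for $1\leq i\leq n-3$;
\item[(c)] if $n\geq5$, then $u_i^2=1$ and $v_i^2=1$ for every $i$.
\end{enumerate}
Passing to the enantiomorph inverts every $u_i$ and $v_i$. The polytope is chiral if and only if some
$u_i^2$ or $v_i^2$ differs from $1$.
\end{theorem}

\begin{proof}
The map is injective by Theorem~\ref{thm:rank3}, Lemma~\ref{lem:glue} and induction on $n$. To reverse
the orientation, we may replace the base flag by any adjacent flag, and we may make this change inside
the section with group $\gen{\s_i,\s_{i+1}}$. So the enantiomorph has parameters $(u_i^{-1},v_i^{-1})$,
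and the criterion for chirality follows from injectivity.

Next we show that the conditions are necessary. Theorem~\ref{thm:rank3} gives (a), and
Proposition~\ref{prop:rank4}, applied inside the even cover, gives (b). Since the $(n-2)$-faces and the
edge-figures are regular, we have $u_i^2=1$ and $v_i^2=1$ whenever $i\leq n-4$ or $i\geq3$. For $n\geq5$
this leaves only the case $n=5$, $i=2$. There (C1) gives $u_2^2=v_1^2=1$ and $v_2^2=u_3^2=1$. This proves
(c).

It remains to realize a given sequence. Suppose first that every $p_i$ is even. Ranks $3$ and $4$ are
covered by Theorem~\ref{thm:exist} and Proposition~\ref{prop:rank4}. For $n\geq5$, induction provides
groups $F$ and $V$ realizing the sequence without its last and its first pair, respectively. They belong
to regular polytopes by (c), and their subgroups $K$ agree by injectivity. So Lemma~\ref{lem:high}
applies.

In general, the sequence also satisfies (a)--(c) for the type $\{2P_1,\ldots,2P_{n-1}\}$, so it is
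realized by a group $\Delta$ of that type. Let $p_i$ be odd. By (A3) and
Proposition~\ref{prop:construct}, the involution $\s_i^{p_i}$ commutes with $\s_{i-1}$ and $\s_{i+1}$,
where these exist. It also commutes with $\s_{i+1}\cdots\s_j$ for $j\geq i+2$ and with
$\s_j\cdots\s_{i-1}$ for $j\leq i-2$, because these elements invert $\s_i$ by \eqref{eq:rels}. So it is
central. Lemma~\ref{lem:cover} now gives a tight rotation group of type $\{p_1,\ldots,p_{n-1}\}$, in which
$\gen{\s_i,\s_{i+1}}=\G_{p_i,p_{i+1}}(u_i,v_i)$ for each $i$.
\end{proof}

In particular, we have a new proof of the theorem from \cite{C17,CP21} that tight chiral polytopes do not
exist in ranks $n\geq5$.

\section{Schl\"afli symbols of tight chiral polytopes}

We can now settle the question of types in rank $4$. Condition (i) below is the condition of Conder and
Cunningham \cite{CC} for the existence of a tight orientably regular polytope.

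\begin{theorem}\label{thm:types}
A tight chiral $4$-polytope of type $\{p,q,r\}$ exists if and only if both of the following hold.
\begin{enumerate}
\item[(i)] Each entry of the symbol that is adjacent to an odd entry $k$ is an even divisor of $2k$.
\item[(ii)] For some prime $m$, the exponents $A=\nu_m(p)$, $B=\nu_m(q)$ and $C=\nu_m(r)$ satisfy one of:
\begin{enumerate}
\item[(1)] $m$ is odd, $p$ and $r$ are even, $B\geq2$, $\min(A,C)\geq1$ and $\max(A,C)\leq B$;
\item[(2)] $m$ is odd, $q$ is even, $B\geq1$, $\min(A,C)\geq B$ and $\max(A,C)\geq2$;
\item[(3)] $m=2$, $B\geq5$, $\min(A,C)\geq3$ and $\max(A,C)\leq B+1$;
\item[(4)] $m=2$, $B\geq3$, $\min(A,C)\geq B-1$ and $\max(A,C)\geq5$;
\item[(5)] $m=2$, $B\geq4$, $\min(A,C)\geq2$ and $B+1\in\{A,C\}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
By a \emph{solution} we mean a quadruple $(u,v,v',u')$ formed by two compatible admissible pairs. We call
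it \emph{chiral} if the square of some entry is not $1$. By Theorem~\ref{thm:main}, we must decide when
there is a chiral solution.

Condition (i) is necessary by Theorem~\ref{thm:count}(b). If it holds, then some solution exists. For odd
$q$, take $(1,-1,-1,1)$. For even $q$, take $u=-1$, $u'=-1$, $v=(-1)^{p+1}$ and $v'=(-1)^{r+1}$. All of
our conditions can be solved one prime at a time. So, given (i), a chiral solution exists if and only if,
for some prime $m$, there is one modulo $m^\alpha,m^\beta,m^\gamma$, where $\alpha=\nu_m(P)$,
$\beta=\nu_m(Q)$ and $\gamma=\nu_m(R)$. Fix $m$ and work with these moduli. We apply Lemmas~\ref{lem:odd}
and~\ref{lem:two} to the local pairs $(u,v)$ and $(u',v')$. The problem is symmetric under exchanging
$(p,u,v)$ with $(r,u',v')$.

\medskip\noindent\textbf{Case 1}: $m$ is odd, so that $(\alpha,\beta,\gamma)=(A,B,C)$.

Consider a chiral solution. The pairs are not both of kind (O), so $\beta\geq1$. By (C1), $v'=\pm v$. If
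$v'=-v$, then $v-v'$ is prime to $m$, and (C2) and (C3) give $u=-1$ and $u'=-1$. Then both pairs are of
kind (O) or (II), so $v,v'\in\{1,-1\}$ and the solution is not chiral. Hence $v=v'$.

Suppose that $v\equiv-1\pmod m$. Then each pair is of kind (O) or (I), and (A3) makes $p$ and $r$ even. If
$v=-1$, all four entries are $\pm1$. So $v\neq-1$, both pairs are of kind (I), and $\beta\geq2$. This is
(1). Suppose instead that $v\equiv1\pmod m$. Then both pairs are of kind (II), and (A3) makes $q$ even. By
(A1), we cannot have $\alpha=\beta=\gamma=1$. This is (2).

Conversely, under (1) take $v=v'=-1+m^{\beta-1}$, with $u$ and $u'$ the reductions of $-v$. Under (2),
assume that $\alpha\geq\gamma$, and take $u=-1+m^{\alpha-1}$, with $v=v'$ the reduction of $-u$. Put
$u'=-1$ if $\alpha>\beta$, and $u'=u$ if $\alpha=\beta=\gamma$. Both pairs are of kind (I) in the first
case and of kind (II) in the second, so (A3) holds. They are compatible because $v=v'$, and the solutions
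are chiral.

\medskip\noindent\textbf{Case 2}: $m=2$.

A chiral solution has $\beta\geq2$ by Lemma~\ref{lem:two}(b), and then $p$ and $r$ are even by (A3). Each
of (3)--(5) also makes $p,q,r$ even. So we may assume that $(\alpha,\beta,\gamma)=(A-1,B-1,C-1)$ and
ignore (A3). The three conditions become
\begin{enumerate}
\item[($3'$)] $\beta\geq4$, $\min(\alpha,\gamma)\geq2$ and $\max(\alpha,\gamma)\leq\beta+1$;
\item[($4'$)] $\beta\geq2$, $\min(\alpha,\gamma)\geq\beta-1$ and $\max(\alpha,\gamma)\geq4$;
\item[($5'$)] $\beta\geq3$, $\min(\alpha,\gamma)\geq1$ and $\beta+1\in\{\alpha,\gamma\}$.
\end{enumerate}

Consider first a solution with $v^2\neq1$. Then $\beta\geq4$, and $v'^2\neq1$ by (C1). By
Lemma~\ref{lem:two}(b), we have $\alpha,\gamma\geq2$, and $u\equiv-v$ and $u'\equiv-v'$ modulo $4$. Up to
symmetry there are three possibilities, and we use Lemma~\ref{lem:two}(c) in each.
\begin{itemize}
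\item If $v\equiv v'\equiv3\pmod4$, then $\alpha,\gamma\leq\beta+1$, which gives ($3'$).
\item If $v\equiv v'\equiv1\pmod4$, then $\alpha,\gamma\geq\beta-1\geq3$. This gives ($4'$) unless
$\alpha=\gamma=3$, in which case ($3'$) holds.
\item If $v\equiv3$ and $v'\equiv1\pmod4$, then $\alpha\leq\beta+1$ and $v'\equiv-u'\pmod{2^{\beta-1}}$.
By (C3), $u'\equiv-1\pmod{2^{\gamma-1}}$. So $\gamma\geq\beta$ would force $v'^2=1$. Hence $\gamma<\beta$,
and ($3'$) holds.
\end{itemize}
Now consider a chiral solution with $v^2=v'^2=1$. By symmetry we may assume that $u^2\neq1$. Then
$\alpha\geq4$ and $u\equiv-v\pmod4$.
\begin{itemize}
\item Let $u\equiv3\pmod4$. Since $2(u+1)\neq0$, condition (C2) gives $v'\equiv v\equiv1\pmod4$. By
Lemma~\ref{lem:two}(c), $\alpha,\gamma\geq\beta-1$, and ($4'$) holds.
\item Let $u\equiv1\pmod4$. Then $\beta\geq\alpha-1$ and $u\equiv-v\pmod{2^{\alpha-1}}$. If
$\beta\geq\alpha$, or if $v=-1$, we would get $u^2=1$. So $\beta=\alpha-1\geq3$ and $v\neq-1$. Now (C2)
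gives $v'=v\neq-1$, so $\gamma\geq1$ by Lemma~\ref{lem:two}(a). Thus ($5'$) holds.
\end{itemize}

For the converse we give solutions with $v=v'$, so that compatibility is automatic and only (A2) has to be
checked. Let $d$ and $d'$ be the greatest common divisors belonging to the two pairs.
\begin{itemize}
\item Under ($3'$), take $v=v'=-1+2^{\beta-2}$ and $u=u'=1-2^{\beta-2}$. Then $d=2^{\min(\alpha,\beta)}$ is
divisible by $4$ and by $2^{\alpha-1}$, and similarly for $d'$. So (A2) holds, and $v^2\neq1$.
\item Under ($4'$), assume that $\alpha\geq\gamma$. If $\alpha\leq\beta$, then ($3'$) holds. Otherwise take
$u=-1+2^{\alpha-2}$, $v=v'=1$ and $u'=-1$. Then $d=2^{\min(\beta,\alpha-2)}$ is divisible by $4$ and by
$2^{\beta-1}$, and $d'=2^{\min(\beta,\gamma)}$ is divisible by $2^{\beta-1}$. So (A2) holds, and $u^2\neq1$.
\item Under ($5'$), assume that $\alpha=\beta+1$. Take $u=1+2^{\beta-1}$, $v=v'=-1-2^{\beta-1}$ and $u'=-1$.
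Then $d=2^\beta$ and $d'$ is even. So (A2) holds, and $u^2\neq1$. \qedhere
\end{itemize}
\end{proof}

The smallest types in the five families are, up to duality, $\{6,9,6\}$, $\{9,6,3\}$, $\{8,32,8\}$,
$\{32,8,4\}$ and $\{32,16,4\}$. In rank $3$, a type with even entries that admits a tight chiral polyhedron
still does so when the entries are replaced by multiples. This fails in rank $4$. There is a tight chiral
polytope of type $\{6,18,6\}$ but none of type $\{54,18,6\}$, even though both $\{54,18\}$ and $\{18,6\}$ are
types of tight chiral polyhedra.

\section{Conclusions and future directions}

Theorem~\ref{thm:main} classifies the tight chiral and orientably regular polytopes of all ranks, and so
answers \cite[Problem 1]{C17}. Together with \cite{C18}, Theorem~\ref{thm:types} gives every Schl\"afli symbol
of a tight chiral polytope.

In every rank, the number of oriented tight rotary polytopes of a given type is a product of local factors,
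one for each prime. We have evaluated these factors in closed form only in rank $3$. Our results also leave
aside the tight non-orientably regular polytopes, whose rotation groups are twice as large as
$\gen{\s_1}\cdots\gen{\s_{n-1}}$. These are classified in rank $3$ \cite{CP16}, and a version of
Lemma~\ref{lem:glue} for full automorphism groups may help to treat them in higher ranks.

\end{document}
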